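\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{bigtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\de}{\partial}
\newcommand{\debar}{\overline{\partial}}
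\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\KS}{\operatorname{KS}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Der}{\operatorname{Der}}

\begin{document}

\title[Kodaira--Spencer algebras and local moduli]
{The Kodaira--Spencer algebra does not determine local moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a connected family of smooth rational projective sixfolds
whose Kodaira--Spencer differential graded Lie algebras are all
quasi-isomorphic, while the local moduli of two members are not even
topologically equivalent. In the opposite direction, for compact complex
manifolds with reductive automorphism group the Kodaira--Spencer algebra
determines the local moduli up to biholomorphism.
\end{abstract}

\subjclass[2020]{32G05, 14D15, 17B70, 37F50}
\keywords{Differential graded Lie algebras, $L_\infty$-algebras,
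Kuranishi spaces, small divisors}

\maketitle

\section*{Introduction}

A deformation problem in characteristic zero is expected to be controlled
by a differential graded Lie algebra (DGLA), considered up to
quasi-isomorphism. For deformations over Artin rings this principle is a
theorem \cite{GM1,K,Pridham}. One of its purposes is to describe actual
moduli spaces near a point; this is among the reasons given by Fiorenza and
Manetti for putting an $L_\infty$ structure on a mapping cone \cite{FM}.

For a compact complex manifold $X$ the relevant DGLA is the
Kodaira--Spencer algebra $\KS_X=A_X^{0,*}(\Theta_X)$. Goldman and Millson
proved that its quasi-isomorphism type determines the Kuranishi space of
$X$ as an analytic germ \cite{GM2}. When $X$ has holomorphic vector fields,
however, the Kuranishi space need not be a moduli space. The complex
structure may stay constant along submanifolds, the leaves of the singular
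foliation studied by Meersseman \cite{Mee1,Mee2}, and it jumps at their
boundaries. The local moduli problem consists of the Kuranishi space
together with this partition. Does $\KS_X$ determine it?

Call a path in the Kuranishi space \emph{isotrivial} if the manifolds lying
over its points are all isomorphic. We say that $X$ and $X'$ have
\emph{homeomorphic local moduli} if some germ of homeomorphism between their
Kuranishi spaces matches the isotrivial paths. \emph{Biholomorphic local
moduli} are defined in the same way. These notions ignore the identifications
made by discrete automorphisms, which a Lie algebra cannot be expected to
see. Even so, the answer is negative.

\begin{bigtheorem}\label{thm.negative}
There is a smooth projective family $\{X_s\}$ of rational sixfolds over a
connected curve such that:
\begin{enumerate}
\item the DGLAs $\KS_{X_s}$ are all quasi-isomorphic;
\item $h^0(\Theta_{X_s})=6$, $h^1(\Theta_{X_s})=12$ and
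$h^i(\Theta_{X_s})=0$ for $i\ge2$;
\item two members of the family do not have homeomorphic local moduli.
\end{enumerate}
There are also two smooth rational projective sixfolds defined over $\Q(i)$
with quasi-isomorphic Kodaira--Spencer algebras and non-homeomorphic local
moduli.
\end{bigtheorem}

These manifolds are unobstructed and have the same formal deformation
theory, derived structure included. By our second result, their
automorphism groups could not have been reductive.

\begin{bigtheorem}\label{thm.reductive}
Let $X,X'$ be compact complex manifolds such that $\Aut^0(X)$ and
$\Aut^0(X')$ are reductive linear algebraic groups. If $\KS_X$ and
$\KS_{X'}$ are quasi-isomorphic, then $X$ and $X'$ have biholomorphic local
moduli.
\end{bigtheorem}

To prove Theorem~\ref{thm.negative} we attach a sixfold to a pair of
rational functions $f_1,f_2$ vanishing at the origin. Its Kuranishi space
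contains four divisors, each carrying a function which is constant on
leaves. Comparing these functions where the divisors meet, and going once
around all four, one recovers the germ $F=f_1^{-1}\circ f_2$. So the local
moduli remember the dynamics of $F$ up to topological conjugacy
(Theorem~\ref{thm.dynamics}). The Kodaira--Spencer algebra remembers only
the formal conjugacy class (Theorem~\ref{thm.formal}). Small divisors
separate the two.

Theorem~\ref{thm.reductive} extends \cite{GM2} by standard equivariant
methods \cite{BM,Doan}. It is parallel to the theorem of Alper, Hall and Rydh
that the completion of an algebraic stack at a point with linearly reductive
stabilizer determines an \'etale neighbourhood \cite[Theorem~4.19]{AHR}.
The dynamics used for Theorem~\ref{thm.negative} goes back to Cremer
\cite{Cremer,Milnor}. Divergent solutions of functional equations also
underlie Becker's counterexample to Artin approximation with respect to
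subrings \cite{Becker}, and the non-linearizable neighbourhoods of elliptic
curves found by Arnold \cite{Arnold} and, in rational surfaces, by Filip and
Tosatti \cite{FT}. Encoding a configuration in a variety by blowing it up is
a familiar device, see \cite{Vakil}. What appears to be new here is that the
iteration of a germ can be encoded in the jumps of the complex structure of
a projective manifold.

\medskip
\textbf{Keywords and general notation.}
We work over $\C$. For DGLAs, $L_\infty$-algebras and homotopy transfer we
refer to \cite{FM,K,Manetti}. Two DGLAs are quasi-isomorphic if and only if
there is an $L_\infty$ quasi-isomorphism between them. The tangent sheaf of
$Y$ is $\Theta_Y$, and $\Aff$ is the group of affine transformations of
$\C$. If a Lie algebra $\h$ acts on a manifold, $\h\cdot s$ is the tangent
space to the orbit through $s$.

\section{Isomorphism classes in equivariant families}

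The Kuranishi family is unique up to isomorphism, so the notions of the
introduction do not depend on its choice. We shall compare isotrivial paths
with group orbits through the following lemma.

\begin{lemma}\label{lem.orbits}
Let a connected complex Lie group $H$ act holomorphically on a manifold $M$,
let $U\subset M$ be a locally closed analytic subspace, and let $\sX\to U$
be a smooth proper family. Assume that for every $s\in U$ the kernel of the
Kodaira--Spencer map $T_sU\to H^1(\Theta_{X_s})$ is $\h\cdot s$, and that
\[ h^0(\Theta_{X_s})=\dim\h-\dim(\h\cdot s).\]
Then every isomorphism class $\{s\in U\mid X_s\simeq X_{s_0}\}$ is contained
in a countable union of $H$-orbits, all of the same dimension.
\end{lemma}

\begin{proof}
The isomorphisms from $X_{s_0}$ to the fibres of $\sX$ form an open subset
of a relative Douady space, which has countably many irreducible components
\cite{Fujiki}. Hence the class is a countable union of images of holomorphic
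maps $e\colon I\to U$, with $I$ a connected manifold and $e^*\sX$ trivial.
The differential of $e$ takes values in the spaces $\h\cdot s$, and these
have constant dimension on the class.

So if $\gamma$ is the image of a smooth path in $I$, we can write
$\gamma'(t)=\zeta(t)\cdot\gamma(t)$ with $\zeta(t)\in\h$ continuous. Let
$g(t)\in H$ solve $g'=\zeta g$, $g(0)=1$. Then $\gamma(t)=g(t)\gamma(0)$.
Thus $e(I)$ lies in one orbit.
\end{proof}

\section{The $L_\infty$-algebra of an equivariant family}

Let $\sX\to M$ be a smooth proper family over a manifold. Let $X$ be the
fibre over $p\in M$, and let $\hO=\C[[t]]$ be the completed local ring of
$M$ at $p$. Let $\h$ be a finite-dimensional Lie algebra of holomorphic
vector fields on $\sX$. We assume that each $\zeta\in\h$ projects to a
vector field $\rho(\zeta)$ on $M$ vanishing at $p$.

The Chevalley--Eilenberg algebra
$C(\h,\hO)=\bigwedge^*\h^\vee\otimes\hO$ is a complete free graded
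commutative algebra with a differential. It therefore defines an $L_\infty$
structure on $\h\oplus T_pM[-1]$, the suspended mapping cone of the (zero)
evaluation map $\h\to T_pM$. We denote this $L_\infty$-algebra by
$\h\ltimes\widehat M$.

\begin{proposition}\label{prop.model}
Assume that the restriction $\h\to H^0(\Theta_X)$ and the Kodaira--Spencer
map $T_pM\to H^1(\Theta_X)$ are bijective, and that $H^i(\Theta_X)=0$ for
$i\geq2$. Then there is an $L_\infty$ quasi-isomorphism
$\h\ltimes\widehat M\to\KS_X$.
\end{proposition}

\begin{proof}
The algebra $\KS_X$ acts faithfully on the sheaf $\sA_X^{0,*}$ by the
holomorphic Lie derivative: if locally $\psi=\sum\psi_j\de_{z_j}$, then
$\bl_\psi(f\,d\bar z_J)=\sum\psi_j\wedge(\de_{z_j}f)\,d\bar z_J$. One has
$[\bl_\psi,\bl_{\psi'}]=\bl_{[\psi,\psi']}$ and
$[\debar,\bl_\psi]=\bl_{\debar\psi}$.

The completion of $\sX$ along $X$ is described by a Maurer--Cartan element
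$\varphi\in\KS_X^1[[t]]$ with $\varphi(0)=0$, see \cite{Manetti}. Namely,
its structure sheaf is the kernel of $\debar+\bl_\varphi$ on
$\sA_X^{0,0}[[t]]$. The linear part of $\varphi$ represents the
Kodaira--Spencer map, up to sign. Local coordinates $z_j$ on $X$ lift to
sections $Z_j$ of this kernel, and the matrix $(\de_{z_k}Z_j)$ is
invertible. In particular, an operator $\bl_\psi$ which kills the structure
sheaf is zero.

For $\zeta\in\h$ there is a unique $\psi_\zeta\in\KS^0_X[[t]]$ such that
$D_\zeta=\rho(\zeta)+\bl_{\psi_\zeta}$ restricts to $\zeta$ on the structure
sheaf. Indeed, it is determined locally by the linear equations
$D_\zeta Z_j=\zeta Z_j$. The operators
\[ [D_\zeta,\debar+\bl_\varphi],\qquad
[D_\zeta,D_{\zeta'}]-D_{[\zeta,\zeta']}\]
are of the form $\bl_\psi$ and kill the structure sheaf, so they vanish.
Thus $D$ is an action of $\h$ on the complex
$(\sA_X^{0,*}[[t]],\debar+\bl_\varphi)$.

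Let $\zeta_i,\theta^i$ be dual bases of $\h,\h^\vee$. The total
Chevalley--Eilenberg differential of this action has square zero. This says
that
\[ \varphi+\sum\theta^i\otimes\psi_{\zeta_i}\in
C(\h,\hO)\,\widehat\otimes\,\KS_X \]
is a Maurer--Cartan element, that is, an $L_\infty$-morphism
$\h\ltimes\widehat M\to\KS_X$. Its linear part induces the two maps of the
statement, so it is a quasi-isomorphism.
\end{proof}

\begin{corollary}\label{cor.foliation}
Assume moreover that $\rho\colon\hO\otimes\h\to\Der(\hO)$ is injective, with
image $\sF$. Then the quasi-isomorphism type of $\KS_X$ depends only on the
isomorphism class of the pair $(\hO,\sF)$.
\end{corollary}

\begin{proof}
In this case $C(\h,\hO)$ is the algebra of alternating $\hO$-multilinear
forms on $\sF$, with the differential given by Cartan's formula.
\end{proof}

\section{The sixfold associated with a pair of rational functions}

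\begin{definition}
A pair $(f_1,f_2)$ of rational functions of $x$ is \emph{admissible} if:
\begin{enumerate}
\item both functions have a simple zero at $x=0$;
\item their graphs $W_1,W_2\subset\Proj^1\times\Proj^1$ meet transversally;
\item $f_2$ has at least two critical points in $\C$.
\end{enumerate}
Its \emph{degree} is $k=\deg f_1+\deg f_2$, and its \emph{multiplier} is
$q=f_2'(0)/f_1'(0)$. Note that $q\ne0,1$.
\end{definition}

The intersection number of the graphs is $k$. So (2) holds as soon as they
have $k$ distinct common points.

We will use the following standard fact. If $\pi\colon\widetilde Y\to Y$ is
the blow-up of a submanifold $W$ of codimension at least two, with normal
bundle $N_W$, then
\begin{equation}\label{eq.blowup}
R\pi_*\Theta_{\widetilde Y}=\ker(\Theta_Y\to N_W).
\end{equation}
Indeed, the cokernel of $\Theta_{\widetilde Y}\to\pi^*\Theta_Y$ is the
universal quotient bundle on the exceptional divisor, whose derived direct
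image is $N_W$.

\subsection*{A toric fourfold}
Start from $(\Proj^1)^4$, with affine coordinates $a,b,d_1,d_2$. Blow up
successively:
\begin{enumerate}
\item the curve $a=b=d_1=0$;
\item the strict transform of the curve $a=b=d_2=0$;
\item the point $(\infty,\infty,\infty,\infty)$.
\end{enumerate}
Call the result $S$, and let $D_1,D_2\subset S$ be the preimages of the first
two centres. The second centre meets the first exceptional divisor
transversally at one point, so $D_1,D_2$ are smooth and transversal. There
is a chart of $S$ with coordinates $\alpha,\beta,d_1,d_2$ in which
\[ a=\alpha d_1d_2,\qquad b=\beta d_1d_2,\qquad D_j=\{d_j=0\}.\]

\begin{lemma}\label{lem.base}
The space $H^0(\Theta_S)$ is the Lie algebra of the torus $(\C^*)^4$, and
$H^i(\Theta_S)=0$ for $i>0$. Moreover $H^*(\Oh_{D_j})=\C$ and
$H^*(\Oh_{D_j}(D_j))=0$.
\end{lemma}

\begin{proof}
The three centres have normal bundles $\Oh^3$, $\Oh(-1)^2\oplus\Oh$ and
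$\C^4$, with no higher cohomology. At each step, the vector fields which
have survived the previous blow-ups surject onto the sections of the normal
bundle. To see this, use $\de_a,\de_b,\de_{d_1}$ at the first step,
$\de_{d_2}$ at the second, and the four fields $z^2\de_z$,
$z\in\{a,b,d_1,d_2\}$, at the third. By \eqref{eq.blowup} there is no
higher cohomology, and $h^0(\Theta_S)=12-3-1-4=4$.

Finally, $D_j$ is a $\Proj^2$-bundle over $\Proj^1$, blown up at one point
when $j=1$. Its normal bundle is the pull-back of a line bundle of degree
$-1$ on the fibres of this bundle.
\end{proof}

Let $\mathcal L_a,\mathcal L_b$ be the pull-backs of $\Oh(1)$ under
$a,b\colon S\to\Proj^1$, and put
\[ Y_0=\Proj(\Oh\oplus\mathcal L_b)\times_S\Proj(\Oh\oplus\mathcal L_a).\]
Let $x,y$ be the fibre coordinates on $\mathcal L_b,\mathcal L_a$ given by
the standard trivializations over $b\neq\infty$ and $a\ne\infty$. Let $G$ be
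the $10$-dimensional group of automorphisms of $Y_0$ generated by the torus
scaling $a,b,d_1,d_2$, with $x,y$ fixed, and by
\[ x\mapsto c_1x+c_2+c_3b,\qquad y\mapsto c_1'y+c_2'+c_3'a.\]
Let $H\subset G$ be the $6$-dimensional normal subgroup given by
$c_1=c_1'=1$, $c_2=c_2'=0$. Then $G/H=\Aff\times\Aff$.

The direct image on $S$ of the relative tangent sheaf of $Y_0$ is
$\Oh^2\oplus\mathcal L_a^{\pm1}\oplus\mathcal L_b^{\pm1}$, and the higher
direct images vanish. Together with Lemma~\ref{lem.base} this gives
\begin{equation}\label{eq.Yzero}
H^0(\Theta_{Y_0})=\g,\qquad H^i(\Theta_{Y_0})=0\quad(i>0).
\end{equation}
Since $a=b=0$ on $D_j$, we have $Y_0|_{D_j}=D_j\times\Proj^1\times\Proj^1$.
The group $G$ acts on the factor $\Proj^1\times\Proj^1$ through $G/H$.

\subsection*{Three more blow-ups}
Fix an admissible pair $\tau_0=(f_1,f_2)$. Let $B$ be the manifold of pairs
of rational maps with the same degrees as $f_1,f_2$ and with transversal
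graphs. It has dimension $2k+2$. For $\tau\in B$, with graphs $W_1,W_2$, the
submanifolds
\[ \Gamma_j=D_j\times W_j\subset Y_0,\qquad j=1,2,\]
have codimension two and are transversal. Blow up $\Gamma_1$ and then the
strict transform of $\Gamma_2$. This gives a $G$-equivariant family
$\sY\to B$, with fibres $Y_\tau$. Let $\sX\to\sY$ be the $G$-equivariant
family whose fibre $X_s$ over $s\in Y_\tau$ is the blow-up of $Y_\tau$ at
$s$.

\begin{proposition}\label{prop.complete}
For every $s\in\sY$ we have $H^i(\Theta_{X_s})=0$ for $i\ge2$, and there is
an exact sequence
\[ 0\to H^0(\Theta_{X_s})\to\g\to T_s\sY\to H^1(\Theta_{X_s})\to0,\]
whose last map is the Kodaira--Spencer map.
\end{proposition}

\begin{proof}
Consider a smooth projective $G$-equivariant family $\mathcal V\to R$ of
rational manifolds. Call it \emph{$G$-complete} if, for every fibre $V$, the
bundle $\Theta_{\mathcal V}|_V$ has no higher cohomology and
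$\g\to H^0(\Theta_{\mathcal V}|_V)$ is bijective. In view of the sequence
\begin{equation}\label{eq.tangent}
0\to\Theta_V\to\Theta_{\mathcal V}|_V\to T_rR\otimes\Oh_V\to0,
\end{equation}
we have to show that $\sX\to\sY$ is $G$-complete. By \eqref{eq.Yzero}, the
family $Y_0$ over a point is $G$-complete.

Let $\mathcal V\to R$ be $G$-complete, let $R'\to R$ be an equivariant
submersion, and let $\sW\subset\mathcal V'=\mathcal V\times_RR'$ be an
invariant smooth family of submanifolds of codimension at least two. Suppose
that for each member $W\subset V$ the bundle $N_W$ has no higher cohomology.
Suppose also that the characteristic map $E\to H^0(N_W)$ is bijective, where
$E$ is the vertical tangent space of $R'\to R$. We claim that the blow-up
of $\sW$ is $G$-complete over $R'$.

The bundle $\Theta_{\mathcal V'}|_V$ is an extension of
$\Theta_{\mathcal V}|_V$ by $E\otimes\Oh_V$. So it has no higher cohomology,
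and its space of sections is $\g\oplus E$. By \eqref{eq.blowup} and
\eqref{eq.tangent}, the cohomology to be computed is that of the kernel of
$\Theta_{\mathcal V'}|_V\to N_W$. On sections, this map kills $\g$, because
$\sW$ is invariant, and it is bijective on $E$. The claim follows.

It remains to check the hypotheses for our three centres. The normal bundle
of $\Gamma_j$ is an extension of the pull-back of $\Oh_{D_j}(D_j)$ by that of
$N_{W_j}=f_j^*\Theta_{\Proj^1}$. By Lemma~\ref{lem.base} its cohomology is
$H^0(f_j^*\Theta_{\Proj^1})$, the tangent space to the space of rational
maps at $f_j$. By transversality, the normal bundle of the strict transform
of $\Gamma_2$ is the pull-back of $N_{\Gamma_2}$, and has the same
cohomology. For the last centre, a point, the hypotheses are clear.
\end{proof}

The stabilizer of $\tau_0$ in $\Aff\times\Aff$ is discrete. Indeed, let
$(v,w)$ be a nonzero pair of affine vector fields with $df_2(v)=w\circ f_2$.
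Both $v$ and $w$ are then nonzero. At a critical point of local degree $e$
we have $e-1+\operatorname{ord}v=e\operatorname{ord}w$, so $v$ vanishes
there. But $v$ has at most one zero in $\C$.

Choose a small submanifold $T\subset B$ through $\tau_0$, of dimension
$2k-2$, transversal to the orbits. Put $M=\sY|_T$. This manifold is
$H$-invariant. Since $\g/\h$ maps isomorphically onto the normal spaces of
$M$ in $\sY$, Proposition~\ref{prop.complete} gives exact sequences
\begin{equation}\label{eq.slice}
0\to H^0(\Theta_{X_s})\to\h\to T_sM\to H^1(\Theta_{X_s})\to0,\qquad s\in M.
\end{equation}

\subsection*{Local coordinates}
For $\tau=(f_{1,\tau},f_{2,\tau})\in T$, the two graphs meet at one point
near $(0,0)$. Let $x_\tau$ be its abscissa. Using the local inverse of
$f_{1,\tau}$, put
\[ \xi=x-x_\tau,\qquad \eta=f_{1,\tau}^{-1}(y)-x_\tau,\qquad
F_\tau(\xi)=f_{1,\tau}^{-1}f_{2,\tau}(x_\tau+\xi)-x_\tau.\]
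The graphs become $\eta=\xi$ and $\eta=F_\tau(\xi)$, and $F_\tau(0)=0$.

The function $q(\tau)=F'_\tau(0)$ is also defined on a neighbourhood of
$\tau_0$ in $B$. There it is constant along the orbits of $\Aff\times\Aff$,
and it takes the value $cq$ at $(f_1,cf_2)$. Hence $q(\tau)-q$ can be taken
as the first coordinate on $T$.

The two blow-ups have a chart with coordinates
$(\tau,\alpha,\beta,d_1,d_2,u_1,u_2)$, where
\begin{equation}\label{eq.chart}
\eta-\xi=d_1u_1,\qquad \eta-F_\tau(\xi)=d_2u_2.
\end{equation}
As $q\neq1$, these equations express $\xi,\eta$ as holomorphic functions of
$\tau$, $d_1u_1$ and $d_2u_2$. Let $p\in M$ be the origin of this chart, and
define
\[ X(f_1,f_2)=X_p.\]
This is a smooth rational projective sixfold, defined over any field
containing the coefficients of $f_1$ and $f_2$.

Off $d_1d_2=0$ we may use $(\tau,\alpha,\beta,d_1,d_2,\xi,\eta)$ as
coordinates. In these coordinates, the module generated by the action of $\h$
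near $p$ has generators
\begin{equation}\label{eq.fields1}
\alpha\de_\alpha,\quad\beta\de_\beta,\quad d_1\de_{d_1},\quad
d_2\de_{d_2},\quad \alpha d_1d_2\,\de_\eta,\quad\beta d_1d_2\,\de_\xi .
\end{equation}
The first four come from the torus. The last two are $a\de_y$, up to a unit,
and $b\de_x$. In the chart \eqref{eq.chart} the same fields are, up to sign,
\begin{equation}\label{eq.fields2}
\begin{gathered}
\alpha\de_\alpha,\qquad\beta\de_\beta,\qquad
d_1\de_{d_1}-u_1\de_{u_1},\qquad d_2\de_{d_2}-u_2\de_{u_2},\\
\alpha(d_2\de_{u_1}+d_1\de_{u_2}),\qquad
\beta\bigl(d_2\de_{u_1}+F_\tau'(\xi)\,d_1\de_{u_2}\bigr).
\end{gathered}
\end{equation}
They vanish at $p$, and they are linearly independent exactly where
$\alpha\beta d_1d_2\neq0$. By \eqref{eq.slice} and the Kodaira--Spencer
completeness theorem, $(M,p)$ is the Kuranishi space of $X=X(f_1,f_2)$, and
\begin{equation}\label{eq.numbers}
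h^0(\Theta_X)=6,\qquad h^1(\Theta_X)=2k+4,\qquad h^i(\Theta_X)=0\quad(i\ge2).
\end{equation}

\section{The Kodaira--Spencer algebra of $X(f_1,f_2)$}

\begin{theorem}\label{thm.formal}
Suppose that two admissible pairs have the same degree and the same
multiplier $q$, and that $q$ is not a root of unity. Then the associated
sixfolds have quasi-isomorphic Kodaira--Spencer algebras.
\end{theorem}

\begin{proof}
Corollary~\ref{cor.foliation} applies to $\sX\to M$ at $p$. So it is enough
to show that $(\hO,\sF)$ depends only on $k$ and $q$, where $\sF$ is
generated by \eqref{eq.fields2}.

For $n\geq2$ the series $q(\tau)^n-q(\tau)$ is a unit in the completed local
ring of $T$. Therefore the equation
\[ h(\tau,F_\tau(z))=q(\tau)\,h(\tau,z),\qquad
h=z+\sum_{n\ge2}h_n(\tau)z^n,\]
can be solved recursively in formal power series. Put $\bar\xi=h(\tau,\xi)$
and $\bar\eta=h(\tau,\eta)$. The series $h(\tau,z)-h(\tau,w)$ is a unit
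multiple of $z-w$. Hence \eqref{eq.chart} gives
\[ \bar\eta-\bar\xi=d_1\bar u_1,\qquad
\bar\eta-q(\tau)\bar\xi=d_2\bar u_2,\]
where $\bar u_j$ is a unit multiple of $u_j$. In particular
$(\tau,\alpha,\beta,d_1,d_2,\bar u_1,\bar u_2)$ are formal coordinates at
$p$.

A derivation of the domain $\hO$ is determined by its values on
$\tau,\alpha,\beta,d_1,d_2$, $\xi,\eta$. This gives a meaning to
\eqref{eq.fields1} over $\hO$. Replacing $\xi,\eta$ by $\bar\xi,\bar\eta$
does not change the first four generators, and it multiplies the last two by
units. So in the new coordinates $\sF$ is generated by \eqref{eq.fields2},
with $F'_\tau(\xi)$ replaced by $q(\tau)$. Since $q(\tau)-q$ is the first of
the $2k-2$ coordinates on $T$, this description involves only $k$ and $q$.
\end{proof}

\section{Local moduli and holomorphic dynamics}

For an admissible pair, consider the germ
\[ \mathbf F\colon (T\times\C,(\tau_0,0))\to(T\times\C,(\tau_0,0)),\qquad
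\mathbf F(\tau,z)=(\tau,F_\tau(z)).\]
Objects attached to a second admissible pair will be marked with a tilde.

\begin{theorem}\label{thm.dynamics}
Assume that $X(f_1,f_2)$ and $X(\tilde f_1,\tilde f_2)$ have homeomorphic
local moduli. Then there is a germ of homeomorphism
$\theta\colon T\times\C\to\widetilde T\times\C$, covering a germ of
homeomorphism $T\to\widetilde T$, which conjugates $\mathbf F$ to
$\widetilde{\mathbf F}$ or to $\widetilde{\mathbf F}^{-1}$.
\end{theorem}

We first describe the partition of the Kuranishi space. Fix a small
coordinate neighbourhood $U$ of $p$ in $M$. A \emph{leaf} is a connected
component of the intersection of $U$ with an $H$-orbit. Let $r(s)$ be the
dimension of the leaf through $s$. The family $\sX$ is equivariant, so each
leaf lies in one isomorphism class. By \eqref{eq.slice} and
Lemma~\ref{lem.orbits}, each isomorphism class is a countable union of leaves
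of the same dimension.

For $i\in I=\{\alpha,\beta,d_1,d_2\}$, let $\Delta_i\subset U$ be the
hyperplane $i=0$, and let $\Delta$ be the union of the four hyperplanes.
Each $\Delta_i$ is a union of leaves. From \eqref{eq.fields2} we read off:
\begin{itemize}
\item $r=6$ outside $\Delta$, and $r<6$ on $\Delta$;
\item $r=4$ at the points lying on exactly one hyperplane;
\item the maximum of $r$ on $\Delta_i\cap\Delta_j$, in any neighbourhood of
$p$, is $2$ for $\{i,j\}=\{\alpha,\beta\}$, is $4$ for
$\{i,j\}=\{d_1,d_2\}$, and is $3$ for the other four pairs.
\end{itemize}
We regard these last four pairs as the edges of a square with consecutive
vertices $\alpha,d_1,\beta,d_2$.

Define maps $\pi_i\colon\Delta_i\to T\times\C$ by
\[ \pi_\alpha=(\tau,\eta),\qquad \pi_\beta=(\tau,\xi),\qquad
\pi_{d_1}=(\tau,\xi),\qquad\pi_{d_2}=(\tau,\xi).\]
Put also $\Delta_0=U$ and $\pi_0=\tau\colon U\to T$. By \eqref{eq.fields1},
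each $\pi_i$ is constant on the leaves in $\Delta_i$. By \eqref{eq.chart},
\begin{equation}\label{eq.square}
\begin{aligned}
\pi_\alpha&=\pi_{d_1}\ \text{ on }\Delta_\alpha\cap\Delta_{d_1},&\qquad
\pi_{d_1}&=\pi_\beta\ \text{ on }\Delta_{d_1}\cap\Delta_\beta,\\
\pi_\beta&=\pi_{d_2}\ \text{ on }\Delta_\beta\cap\Delta_{d_2},&
\pi_\alpha&=\mathbf F\circ\pi_{d_2}\ \text{ on }\Delta_{d_2}\cap\Delta_\alpha.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem.fibres}
Let $i\in I\cup\{0\}$.
\begin{enumerate}
\item The map $\pi_i$ has a continuous local section through $p$. So does
its restriction to $\Delta_i\cap\Delta_j$, for every edge $\{i,j\}$.
\item There are arbitrarily small neighbourhoods $N$ of $p$ in $\Delta_i$
with the following property. Let $c$ be close enough to $\pi_i(p)$, with
nonzero last coordinate if $i\ne0$. Then $N\cap\pi_i^{-1}(c)$ has a dense
path-connected subset contained in one leaf.
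\end{enumerate}
\end{lemma}

\begin{proof}
For $i=0$, take a polydisc and remove $\Delta$ from the fibres.

Now let $i\in I$. To first order in $d_1u_1,d_2u_2$, at $\tau=\tau_0$,
equations \eqref{eq.chart} give
\[ \xi=\frac{d_2u_2-d_1u_1}{1-q},\qquad \eta=\frac{d_2u_2-q\,d_1u_1}{1-q}.\]
Both functions vanish when $d_1u_1=d_2u_2=0$. So each of them has the form
$e_1d_1u_1+e_2d_2u_2$, with $e_1,e_2$ units. After multiplying the
coordinates $u_j$ by units, $\pi_i$ becomes the restriction of
$(\tau,d_1u_1+d_2u_2)$. Part (1) follows, because every $z\in\C$ can be
written continuously as $|z|^{1/2}\cdot z|z|^{-1/2}$.

For (2), choose $N$ so that the fibre is the product of a polydisc with the
Milnor fibre of a nondegenerate quadratic form in two or four variables.
This is a connected manifold of dimension $4$. Removing the other
hyperplanes leaves a dense connected open subset. There $r=4$ and the action
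of $\h$ is tangent to the fibre, so this subset lies in one leaf.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.dynamics}]
Let $\Phi\colon(U,p)\to(\widetilde U,\tilde p)$ be a germ of homeomorphism
matching isotrivial paths. It sends a path-connected subset of a leaf into
one isomorphism class, and the same is true of $\Phi^{-1}$.

We first show that $\tilde r\circ\Phi=r$. A small closed ball around $s$ in
its leaf is mapped injectively into a countable union of closed balls of real
dimension $2\tilde r(\Phi(s))$. By Baire's theorem, a nonempty open subset of
the first ball is mapped into one of them. Invariance of domain gives
$r(s)\le\tilde r(\Phi(s))$, and equality follows by symmetry.

In particular $\Phi(\Delta)=\widetilde\Delta$ as germs. The number of
hyperplanes through a point of $\Delta$ is the rank of the top local homology
group of $\Delta$ at that point. So $\Phi$ preserves the set of points lying
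on exactly one hyperplane. This set has four local components at $p$, whose
closures are the $\Delta_i$. Hence
$\Phi(\Delta_i)=\widetilde\Delta_{\sigma(i)}$ for a permutation $\sigma$ of
$I$. Since $\Phi$ preserves $r$, the permutation $\sigma$ is a symmetry of
the square. Put $\sigma(0)=0$.

Next we show that there are germs of homeomorphisms $\theta_i$ with
\begin{equation}\label{eq.descent}
\tilde\pi_{\sigma(i)}\circ\Phi=\theta_i\circ\pi_i\quad\text{on }\Delta_i,
\qquad i\in I\cup\{0\}.
\end{equation}
On an isomorphism class, the map $\tilde\pi_{\sigma(i)}$ takes only countably
many values. It is therefore constant on the image under $\Phi$ of a
path-connected subset of a leaf in $\Delta_i$. By continuity,
$\tilde\pi_{\sigma(i)}\circ\Phi$ is constant on the fibres described in
Lemma~\ref{lem.fibres}(2). Let $\theta_i$ be its composition with a continuous
section of $\pi_i$ through $p$. Then \eqref{eq.descent} holds on a dense
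subset of a neighbourhood of $p$ in $\Delta_i$, hence on that neighbourhood.
The same construction for $\Phi^{-1}$ gives an inverse of $\theta_i$.
Restricting the identity for $i=0$ to $\Delta_i$ shows that each $\theta_i$
covers $\theta_0$.

Finally, let $\{i,j\}$ be an edge. By Lemma~\ref{lem.fibres}(1) there is a
unique germ $g_{ji}$ with $\pi_j=g_{ji}\circ\pi_i$ on
$\Delta_i\cap\Delta_j$. By \eqref{eq.descent},
\[ \theta_j\circ g_{ji}=\tilde g_{\sigma(j)\sigma(i)}\circ\theta_i .\]
By \eqref{eq.square}, the composition of the $g_{ji}$ around the square is
$\mathbf F$ or $\mathbf F^{-1}$, according to the direction, whatever the
starting vertex. Therefore $\theta=\theta_\alpha$ conjugates $\mathbf F$ to
$\widetilde{\mathbf F}^{\pm1}$.
\end{proof}

\section{Manifolds with reductive automorphism group}

In this section we prove Theorem~\ref{thm.reductive}. Let $G=\Aut^0(X)$ be
reductive, with maximal compact subgroup $K$ and Lie algebra
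$\g=H^0(\Theta_X)$. Write $V=H^*(\Theta_X)$.

Hodge theory for a $K$-invariant Hermitian metric gives an equivariant
contraction of $\KS_X$ onto $V$. Homotopy transfer \cite[Section~4]{FM} then
gives a $K$-invariant minimal $L_\infty$ structure $Q$ on $V$. Its
Maurer--Cartan series is convergent: it is the Kuranishi map
$\kappa\colon(V^1,0)\to V^2$. The Kuranishi family over $Z=\kappa^{-1}(0)$ is
given by a $K$-equivariant holomorphic embedding
$s\mapsto\varphi(s)\in\KS_X^1$ with $\debar^*\varphi(s)=0$. The action of $K$
on this family extends to a local holomorphic action of $G$, which is the
linear one on the base \cite{Doan}.

\begin{lemma}\label{lem.reductiveleaves}
A path in $Z$, close to the origin, is isotrivial if and only if it is
contained in a $G$-orbit of $V^1$.
\end{lemma}

\begin{proof}
The orbits are locally closed. So the local action on the family shows that
paths in an orbit are isotrivial.

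For the converse we check the hypotheses of Lemma~\ref{lem.orbits}. The
differential $\debar_s=\debar+[\varphi(s),-]$ computes $H^*(\Theta_{X_s})$,
and the Kodaira--Spencer map at $s$ is induced by $d\varphi_s$. The operator
$\debar^*\debar\colon\KS^0_X\to\operatorname{Im}\debar^*$ is surjective, with
kernel $\g$. So for small $s$ the kernel $E_s$ of $\debar^*\debar_s$ on
$\KS_X^0$ has dimension $\dim\g$. Now $d\varphi_s$ is injective, with values
in $\ker\debar^*$. It thus embeds the kernel of the Kodaira--Spencer map in
$\debar_sE_s$, a space of dimension $\dim\g-h^0(\Theta_{X_s})$.

On the other hand, equivariance gives
$d\varphi_s(\zeta\cdot s)=\pm\debar_s\zeta$ for $\zeta\in\g$. So $\g\cdot s$
lies in the kernel of the Kodaira--Spencer map, and
$\dim(\g\cdot s)\geq\dim\g-h^0(\Theta_{X_s})$. Both hypotheses follow.

An isotrivial path therefore lies in a countable union of orbits of the same
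dimension. Each of these is closed in the locus where the orbits have that
dimension. By Sierpi\'nski's theorem, an interval has no nontrivial countable
partition into closed sets. So the path lies in one orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.reductive}]
By hypothesis, the minimal models of $\KS_X$ and $\KS_{X'}$ are isomorphic.
Use the linear part of an isomorphism to identify the two cohomology Lie
algebras with $V$. The images of $\Aut^0(X)$ and $\Aut^0(X')$ in $GL(V)$ are
connected, and both have Lie algebra $\operatorname{ad}V^0$. So they are the
same reductive group $\overline G$, and both minimal structures $Q,Q'$ are
$\overline G$-invariant.

The set $\mathcal I$ of $L_\infty$-isomorphisms $f\colon(V,Q)\to(V,Q')$ with
$f_1=\operatorname{Id}$ is nonempty, and $K$ acts on it. Let $\mathcal I_n$
be the set of truncations $(f_1,\ldots,f_n)$ of its elements. Consider the
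automorphisms of $(V,Q)$ which agree with the identity up to order $n$. Their
components of order $n+1$ form a vector space: use composition for sums, and
$\exp(c\log(-))$ for scalar multiples. The fibres of the surjection
$\mathcal I_{n+1}\to\mathcal I_n$ are affine spaces over this vector space.
By averaging, a $K$-fixed point of $\mathcal I_n$ lifts to a $K$-fixed point
of $\mathcal I_{n+1}$. In the limit we obtain an isomorphism $f$ which is
$K$-equivariant, hence $\overline G$-equivariant.

For $s\in V^1$ put
\[ \Phi(s)=\sum_{n\ge1}\frac{f_n(s,\ldots,s)}{n!},\qquad
A(s)=\sum_{n\ge0}\frac{f_{n+1}(s,\ldots,s,-)}{n!}\in
\operatorname{End}(V^2)[[s]].\]
These series are equivariant, and they satisfy
$\kappa'(\Phi(s))=A(s)\kappa(s)$.

We now use the theorem of Bierstone and Milman \cite{BM}. For linear actions
of a reductive group, an equivariant formal solution of a system of analytic
equations can be approximated to any order by equivariant convergent
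solutions. So we may assume that $\Phi$ and $A$ converge, with
$d\Phi_0=\operatorname{Id}$ and $A(0)=\operatorname{Id}$. Then $\Phi$
restricts to an isomorphism of germs $Z\to Z'$ which commutes with the action
of $V^0$. By Lemma~\ref{lem.reductiveleaves} it matches isotrivial paths.
\end{proof}

\section{Examples and applications}

The two examples below, together with \eqref{eq.numbers}, prove
Theorem~\ref{thm.negative}. In both of them $g(x)=x/(1+x^2)$. The critical
points of $g$ are $\pm1$.

\begin{example}\label{exa.arithmetic}
Let $q=(3+4i)/5$. It has modulus one. It is not an algebraic integer, so it
is not a root of unity. Consider
\[ (f_1,f_2)=(x,\;qx+x^3),\qquad (\tilde f_1,\tilde f_2)=(g,\;qg).\]
The graphs of the first pair meet over $0,\infty,\pm\sqrt{1-q}$, and those of
the second over $0,\infty,\pm i$. Both pairs are admissible, of degree $4$
and multiplier $q$. The two sixfolds are defined over $\Q(i)$, and their
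Kodaira--Spencer algebras are quasi-isomorphic by Theorem~\ref{thm.formal}.

Let $\omega$ be a root of unity close to $q$. The pair $(g,\omega g)$ is
equivalent under $\Aff\times\Aff$ to a point $\tilde\tau\in\widetilde T$
close to the base point. The germ $\widetilde F_{\tilde\tau}$ is conjugate to
$g^{-1}\circ(\omega g)$, so it has finite order $n$.

Suppose that the local moduli are homeomorphic. For $\omega$ close enough to
$q$, Theorem~\ref{thm.dynamics} gives a point $\tau\in T$ such that the
$n$-th iterate of $F_\tau$ is the identity on a nonempty open set. But
$f_{1,\tau}$ has degree $1$ and $f_{2,\tau}$ has degree $3$. So $F_\tau$ is a
rational map of degree $3$, and its $n$-th iterate has degree $3^n$. This is
a contradiction.
\end{example}

\begin{example}\label{exa.family}
Let $|q|=1$, $q\neq1$. For $s\in\C\setminus\{0,1/q\}$ put
\[ X_s=X\Bigl(\frac{x}{1+sx^2},\;qg\Bigr).\]
The graphs meet over $0$, $\infty$ and the two roots of $(1-qs)x^2=q-1$. So
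these pairs are admissible, of degree $4$ and multiplier $q$, and the $X_s$
form a smooth projective family. If $q$ is not a root of unity, their
Kodaira--Spencer algebras are all quasi-isomorphic.

Let $F_{q,s}$ be the germ $f_1^{-1}\circ f_2$ of this pair. The germ
$F_{q,1}$ is conjugate to a rotation. Fix a transcendental number $s_0$ with
$|s_0|\ne1$. We choose $q$ so that $F_{q,s_0}$ is unstable, by the classical
Baire argument (cf.\ \cite[\S11]{Milnor}).

Let $\omega$ be a root of unity of order $n$. The Taylor coefficients of the
$n$-th iterate of $F_{\omega,s}$ are polynomials in $s$ over $\Q(\omega)$.
At $s=0$ we have $F_{\omega,0}=\omega g$, which has degree $2$, so this
iterate is not the identity. As $s_0$ is transcendental, the iterate at
$s=s_0$ has the form $x+cx^j+\cdots$, with $j\geq2$ and $c\ne0$.

Choose $\varepsilon>0$ such that $F_{q,s_0}$ is holomorphic on
$|x|<2\varepsilon$ for all $|q|=1$. Let $\Sigma_m$ be the set of $q$ on the
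unit circle such that the forward orbit under $F_{q,s_0}$ of every point of
the disc $|x|<1/m$ stays in $|x|\le\varepsilon$. This set is closed. It
contains no root of unity $\omega$: the $nN$-th iterate of $F_{\omega,s_0}$
is $x+Ncx^j+\cdots$, and for large $N$ this violates Cauchy's estimates. So
$\Sigma_m$ is nowhere dense. By Baire's theorem, there is a $q$ on the unit
circle which is not a root of unity and lies in no $\Sigma_m$.

For this $q$, the germ $F_{q,s_0}$ does not have arbitrarily small invariant
neighbourhoods of the origin. It is therefore not topologically conjugate to
$F_{q,1}^{\pm1}$. Restricting the conjugacy of Theorem~\ref{thm.dynamics} to
the fibre over the base point, we conclude that $X_1$ and $X_{s_0}$ do not
have homeomorphic local moduli.
\end{example}

\begin{remark}
In Example~\ref{exa.family} the manifolds are deformation equivalent, hence
diffeomorphic. So the local moduli are not determined by the
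Kodaira--Spencer algebra together with the deformation type. We do not know
the smallest dimension in which this happens.
\end{remark}

\end{document}
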